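\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\boldsymbol{t}_\Sigma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Norm resolvent approximation of $\delta$-shell potentials]{Norm resolvent approximation of Dirac operators with $\boldsymbol{\delta}$-shell potentials: an elementary proof}
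\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Behrndt, Holzmann, and Stelzer that Dirac operators with squeezed matrix potentials converge in the norm resolvent sense to a Dirac operator with a $\delta$-shell potential on a bounded or unbounded $C^2$-hypersurface. The argument rests on a gauge transformation and Wirtinger's inequality, and it uses neither integral kernels nor fractional Sobolev spaces. It also yields the optimal rate of convergence and an explicit smallness condition.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle that meets a thin and strong barrier is commonly described by a Hamiltonian with a $\delta$-potential on a hypersurface $\Sigma$; see \cite{AGHH05} for point interactions and \cite{AMV14,BHOP20,OV18,R22} for Dirac operators with $\delta$-shells. Such a model is justified once it is known to be the norm resolvent limit of Hamiltonians with barriers of width $\eps \to 0$, because the spectra then converge as well. For Schr\"odinger operators a result of this kind can be found in \cite{BEHL17}.

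For Dirac operators the limit depends nonlinearly on the strength of the barrier. This was discovered in dimension one by \v{S}eba \cite{S89}, whose work was extended to general point interactions by Hughes \cite{H97,H99} and Tu\v{s}ek \cite{T20}. In dimensions two and three, strong resolvent convergence was obtained in \cite{BHT22,CLMT23,MP18,Z23}. Norm resolvent convergence is due to Behrndt, Holzmann, and Stelzer \cite[Theorem~1.1]{BHS23}. They factorize the resolvent and follow three families of integral operators through a scale of Sobolev spaces on $\Sigma$, with the help of shift operators, kernel estimates, and interpolation. Within the same framework, a sharp condition for electrostatic and Lorentz scalar potentials was found in \cite{BHS25}, and confining interactions were treated in \cite{S25}.

Our purpose is to give an elementary proof of \cite[Theorem~1.1]{BHS23} which relies on no result from these papers. It strengthens the theorem in three respects:
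\begin{itemize}
\item[(i)] The rate $\eps^{1/2-r}$, $r>0$, is replaced by the optimal rate $\eps^{1/2}$.
\item[(ii)] Only the $L^2$-part of the smallness condition is needed, and the additional assumption on the renormalization matrix holds automatically.
\item[(iii)] Convergence already follows from an explicit condition that involves neither the geometry of $\Sigma$ nor derivatives of the interaction strength.
\end{itemize}

We now describe the setting, which is that of \cite{BHS23}. Let $\theta\in\{2,3\}$, let $\Omega_+\subset\R^\theta$ be an open set with $C^2$-boundary $\Sigma$ as in Hypothesis~\ref{hyp}, let $\nu$ be its outer unit normal, and put $\Omega_-:=\R^\theta\setminus\overline{\Omega_+}$. We write
\begin{equation*}
\iota(x_\Sigma,t):=x_\Sigma+t\nu(x_\Sigma),\qquad \Omega_\eps:=\iota(\Sigma\times(-\eps,\eps)),
\end{equation*}
and fix any $\eps_1>0$ such that, on $\Sigma\times(-\eps_1,\eps_1)$,
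\begin{equation}\label{eq_tube}
\iota\text{ is injective and its Jacobian satisfies }\tfrac12\le\det(I+tD\nu(x_\Sigma))\le\tfrac32.
\end{equation}
We also fix any $\eps_2\in(0,\eps_1/2]$. The numbers $\eps_1,\eps_2$ of \cite{BHS23} are one such choice. The data of the problem are
\begin{equation}\label{eq_data}
V=V^*\in W^1_\infty(\Sigma;\C^{N\times N}),\qquad q\in L^\infty((-1,1);\R)\ \text{ with }\int_{-1}^1q(t)\,dt=1.
\end{equation}
Let $H=-i(\alpha\cdot\nabla)+m\beta$, $m\in\R$, be the free Dirac operator on $H^1(\R^\theta;\C^N)$, and let $R_z:=(H-z)^{-1}$. For $\eps\in(0,\eps_2)$ the approximating operators are
\begin{equation*}
H_\eps:=H+V_\eps,\qquad
V_\eps(x):=\begin{cases}\eps^{-1}q(t/\eps)V(x_\Sigma),&x=\iota(x_\Sigma,t)\in\Omega_\eps,\\0,&x\notin\Omega_\eps.\end{cases}
\end{equation*}
They are self-adjoint, since $V_\eps$ is bounded and Hermitian. The limit operator $H_{\widetilde V}$ acts as $-i(\alpha\cdot\nabla)+m\beta$ in $\Omega_+$ and in $\Omega_-$. Its domain consists of those $u=u_+\oplus u_-\in H^1(\Omega_+;\C^N)\oplus H^1(\Omega_-;\C^N)$ whose traces satisfy
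\begin{equation}\label{eq_transmission}
i(\alpha\cdot\nu)(\tr^+u_+-\tr^-u_-)+\tfrac12\widetilde V(\tr^+u_++\tr^-u_-)=0,
\end{equation}
where the renormalized interaction strength is
\begin{equation}\label{eq_Vtilde}
\widetilde V:=V\operatorname{sinc}\bigl(\tfrac12(\alpha\cdot\nu)V\bigr)\cos\bigl(\tfrac12(\alpha\cdot\nu)V\bigr)^{-1}
=2(\alpha\cdot\nu)\tan\bigl(\tfrac12(\alpha\cdot\nu)V\bigr).
\end{equation}
Finally, the smallness condition is formulated with the norm
\begin{equation*}
\norm{u}_\eps^2:=\int_{-\eps}^{\eps}\int_\Sigma|u(\iota(x_\Sigma,t))|^2\,d\sigma(x_\Sigma)\,dt
\end{equation*}
on $L^2(\Omega_\eps;\C^N)$. For $z\in\rho(H)$ let $b_z\in(0,\infty]$ be the best constant such that
\begin{equation}\label{eq_bz}
\norm{R_zg}_\eps\le\eps\,b_z\norm{g}_\eps
\end{equation}
for all $\eps\in(0,\eps_2)$ and all $g\in L^2(\R^\theta;\C^N)$ that vanish outside $\Omega_\eps$.

\begin{theorem}\label{thm_main}
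Let $V$ and $q$ be as in \eqref{eq_data}, and suppose that
\begin{equation}\label{eq_small}
\norm{V}_\infty\norm{q}_\infty<1/b_z
\end{equation}
for some $z\in\rho(H)$. Then $\cos(\frac12(\alpha\cdot\nu)V)^{-1}\in W^1_\infty(\Sigma;\C^{N\times N})$, the operator $H_{\widetilde V}$ is self-adjoint, $z\in\rho(H_\eps)\cap\rho(H_{\widetilde V})$ for every $\eps\in(0,\eps_2)$, and there is $C>0$ with
\begin{equation}\label{eq_rate}
\norm{(H_\eps-z)^{-1}-(H_{\widetilde V}-z)^{-1}}\le C\eps^{1/2},\qquad\eps\in(0,\eps_2).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{BHS23}. Indeed, the smallness assumption made there is
\begin{equation*}
\norm{V}_{W^1_\infty}\norm{q}_\infty<X_z:=\Bigl(\max\Bigl\{\sup_{0<\eps<\eps_2}\norm{B_\eps(z)},\ \norm{B_0(z)}_{1/2\to1/2}\Bigr\}\Bigr)^{-1}.
\end{equation*}
By definition, $B_\eps(z)$ is the compression of $\eps^{-1}R_z$ to $\Omega_\eps$, carried over to $L^2(\Sigma\times(-1,1);\C^N)$ by the map $u\mapsto\sqrt\eps\,u(\iota(x_\Sigma,\eps t))$. This map is unitary for $\norm{\cdot}_\eps$, so the supremum equals $b_z$. Hence $X_z\le1/b_z$, whatever the norm of the limit operator $B_0(z)$ may be. As $\norm V_\infty\le\norm V_{W^1_\infty}$, condition \eqref{eq_small} follows.

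We shall deduce Theorem~\ref{thm_main} from a statement with an explicit hypothesis. Put
\begin{equation}\label{eq_ell}
\ell:=\max_{-1\le a\le b\le1}\Bigl|\int_a^bq(t)\,dt\Bigr|,\qquad\text{so that}\quad 1\le\ell\le2\norm q_\infty,
\end{equation}
and note that $\ell=1$ if $q\ge0$.

\begin{theorem}\label{thm_explicit}
Let $V$ and $q$ be as in \eqref{eq_data}, and suppose that
\begin{equation}\label{eq_explicit}
\ell\,\norm V_\infty<\frac\pi2.
\end{equation}
Then $\cos(\frac12(\alpha\cdot\nu)V)^{-1}\in W^1_\infty(\Sigma;\C^{N\times N})$ and $H_{\widetilde V}$ is self-adjoint. If $z\in\C$ satisfies
\begin{equation}\label{eq_dist}
\inf_{0<\eps<\eps_2}\dist(z,\sigma(H_\eps))>0,
\end{equation}
in particular if $z\notin\R$, then $z\in\rho(H_{\widetilde V})$ and \eqref{eq_rate} holds.
\end{theorem}

Neither the constant $\frac\pi2$ nor the exponent $\frac12$ can be increased; see Remark~\ref{rem_sharp}. For the special potentials $V=\eta I_N+\tau\beta$ with $C^1_b$-coefficients and $q\ge0$, convergence with rate $\eps^{1/2-r}$ is shown in \cite[Theorem~2.1]{BHS25} whenever $\sup(\eta^2-\tau^2)<\pi^2/4$. That condition agrees with \eqref{eq_explicit} for $\tau=0$, but it also admits large $\tau$, which \eqref{eq_explicit} does not. On the other hand, Theorem~\ref{thm_explicit} applies to arbitrary Hermitian matrices and to profiles $q$ that change sign. It also allows one to prescribe the limit.

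\begin{corollary}\label{cor_inverse}
Let $\widetilde V=\widetilde V^*\in W^1_\infty(\Sigma;\C^{N\times N})$ satisfy $\norm{\widetilde V}_\infty<2\tanh\frac\pi4$, let $q\ge0$ be as in \eqref{eq_data}, and put $V:=2(\alpha\cdot\nu)\arctan(\frac12(\alpha\cdot\nu)\widetilde V)$. Then $H_{\widetilde V}$ is self-adjoint and \eqref{eq_rate} holds for every $z\in\C\setminus\R$.
\end{corollary}

The proof runs as follows. After the preliminaries in Section~\ref{sec_prelim}, we remove the large potential $V_\eps$ in Section~\ref{sec_gauge} by a substitution $u=e^{-iQ_\eps A}v$. Here $A$ extends $(\alpha\cdot\nu)V$, and $Q_\eps$ is a primitive of the squeezed profile. This substitution is not new. It goes back to Hughes \cite{H97,H99}, and it was used by Cassano, Lotoreichik, Mas, and Tu\v{s}ek \cite[Section~8]{CLMT23} and by Zreik \cite{Z23} to prove strong graph convergence. It turns $H_\eps$ and $H_{\widetilde V}$ into first order operators on $H^1(\R^\theta;\C^N)$ whose coefficients are uniformly bounded and differ only in $\Omega_\eps$.

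The new ingredient is Proposition~\ref{prop_key}, which shows by Wirtinger's inequality that these operators are uniformly invertible. It was suggested by an analogy with Kadec's $\frac14$-theorem \cite{K64} on perturbed exponentials, which is not used in the proof. In Section~\ref{sec_main} this one estimate gives both the self-adjointness of $H_{\widetilde V}$ and, by a standard duality argument, the rate \eqref{eq_rate}. Appendix~\ref{app} contains the elementary geometry of $\iota$.

\subsection*{Notations}
We take $N=2$ if $\theta=2$ and $N=4$ if $\theta=3$. The Dirac matrices $\alpha_1,\dots,\alpha_\theta,\beta\in\C^{N\times N}$ are Hermitian, unitary, and pairwise anticommuting, and $\alpha\cdot x:=\sum_j\alpha_jx_j$. Thus $\alpha\cdot\nu$ is Hermitian and $(\alpha\cdot\nu)^2=I_N$. The spaces $L^2(\R^\theta;\C^N)$ and $H^1(\R^\theta;\C^N)$ are abbreviated by $L^2$ and $H^1$, and $\norm\cdot$ is the norm of $L^2$ or of an operator in $L^2$. We write $\chi_\eps$ for the characteristic function of $\Omega_\eps$.

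For a matrix, $|M|$ is the operator norm, and $\norm M_\infty:=\operatorname{ess\,sup}|M|$ for a matrix function. The space $W^1_\infty$ consists of the bounded Lipschitz functions. A power series whose radius of convergence exceeds $\norm M_\infty$ maps $M\in W^1_\infty$ to an element of $W^1_\infty$, because $\operatorname{Lip}(M^n)\le n\norm M_\infty^{n-1}\operatorname{Lip}(M)$. Constants $C$ may depend on $\Sigma,\eps_1,\eps_2,m,V,q,z$, but not on $\eps$ or on the functions being estimated.

\section{Preliminaries}\label{sec_prelim}

Here we state the assumption on $\Sigma$, estimate $H^1$-functions in thin layers, and recall an identity for the free Dirac operator.

\subsection{The hypersurface $\Sigma$ and its tubular neighbourhood}
The following standing assumption is a reformulation of \cite[Hypothesis~2.1]{BHS23}.

\begin{hypothesis}\label{hyp}
The set $\Omega_+\subset\R^\theta$ is open and $\Sigma=\partial\Omega_+\neq\emptyset$. There are $\eps_0>0$ and finitely many rotated hypographs of $C^2_b$-functions on $\R^{\theta-1}$ such that, in each ball $B(x_\Sigma,\eps_0)$ with $x_\Sigma\in\Sigma$, the set $\Omega_+$ coincides with one of them.
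\end{hypothesis}

We use two standard local properties of traces; see \cite[Chapter~3]{M00}. Traces commute with multiplication by bounded Lipschitz functions, and a function with $u_\pm\in H^1(\Omega_\pm;\C^N)$ belongs to $H^1$ if and only if $\tr^+u_+=\tr^-u_-$. The common trace is then denoted by $\tr u$.

Let $d_\Sigma$ be the signed distance to $\Sigma$, positive in $\Omega_-$. The next lemma is classical, and a proof is included in Appendix~\ref{app}.

\begin{lemma}\label{lem_tube}
Condition \eqref{eq_tube} holds for all sufficiently small $\eps_1>0$. Whenever it holds, $\iota:\Sigma\times(-\eps_1,\eps_1)\to\Omega_{\eps_1}$ is a $C^1$-diffeomorphism whose inverse has a bounded derivative, and $\Omega_\eps=\{|d_\Sigma|<\eps\}$ for $\eps\le\eps_1$. Moreover, $d_\Sigma(x)=t$ and $\nabla d_\Sigma(x)=\nu(x_\Sigma)$ for $x=\iota(x_\Sigma,t)$ with $|t|<\eps_1$.
\end{lemma}

In particular, a change of variables gives $\frac12\norm u_\eps^2\le\norm{\chi_\eps u}^2\le\frac32\norm u_\eps^2$.

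\begin{lemma}\label{lem_layer}
For $v\in H^1$ the map $(-\eps_1,\eps_1)\ni t\mapsto v(\iota(\cdot,t))\in L^2(\Sigma;\C^N)$ is continuous, is bounded by $C\norm v_{H^1}$, and equals $\tr v$ at $t=0$. Consequently,
\begin{equation}\label{eq_layer}
\norm{\chi_\eps v}\le C\eps^{1/2}\norm v_{H^1},\qquad\eps\in(0,\eps_2).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in C_c^\infty(\R^\theta;\C^N)$ apply the one-dimensional inequality $\sup|h|^2\le C\int_{-\eps_1}^{\eps_1}(|h|^2+|h'|^2)\,dt$ to $h(t)=v(\iota(x_\Sigma,t))$, integrate over $\Sigma$, and use \eqref{eq_tube}. The resulting bound is uniform in $t$, so all claims extend to $H^1$ by density.
\end{proof}

\subsection{The free Dirac operator}
The Fourier transform and the anticommutation relations show that $H$ is self-adjoint, that $\sigma(H)=(-\infty,-|m|]\cup[|m|,\infty)$, and that
\begin{equation}\label{eq_free}
\norm{(H\pm i\mu)w}^2=\sum_{j=1}^\theta\norm{\partial_jw}^2+(m^2+\mu^2)\norm w^2,\qquad w\in H^1,\ \mu\in\R;
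\end{equation}
cf.\ \cite[Chapter~1]{T92}. For $z\in\rho(H)$ the resolvent $R_z:L^2\to H^1$ is therefore an isomorphism. Since $(R_z\chi_\eps)^*=\chi_\eps R_{\overline z}$, we obtain from \eqref{eq_layer}
\begin{equation}\label{eq_free_layer}
\norm{\chi_\eps R_z}+\norm{R_z\chi_\eps}\le C\eps^{1/2}.
\end{equation}

\section{Transformation of $H_\eps$ and analysis of the associated differential operators}

In this section \eqref{eq_explicit} is assumed. Then $\norm{(\alpha\cdot\nu)V}_\infty<\frac\pi2$, while the Taylor series of $1/\cos(w/2)$ has radius of convergence $\pi$. Hence
\begin{equation}\label{eq_cos}
\cos\bigl(\tfrac12(\alpha\cdot\nu)V\bigr)^{-1}\in W^1_\infty(\Sigma;\C^{N\times N}),
\end{equation}
and $\widetilde V$ is well defined. We write $H_0:=H_{\widetilde V}$ and treat all $\eps\in[0,\eps_2)$ together.

\subsection{The gauge transformation}\label{sec_gauge}
Choose $\varphi\in C_c^1((-\eps_1,\eps_1);[0,1])$ with $\varphi=1$ on $[-\eps_2,\eps_2]$, and set
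\begin{equation*}
A(x):=\varphi(t)\,(\alpha\cdot\nu(x_\Sigma))V(x_\Sigma)\quad\text{for }x=\iota(x_\Sigma,t)\in\Omega_{\eps_1},
\end{equation*}
and $A(x):=0$ elsewhere. By Lemma~\ref{lem_tube} we have $A\in W^1_\infty(\R^\theta;\C^{N\times N})$, and clearly $\norm A_\infty=\norm V_\infty$. Extend $q$ by zero and let $Q(t):=\int_{-\infty}^tq(r)\,dr$. The range $\I$ of $Q$ is a compact interval of length $\ell$ that contains $[0,1]$. The matrix functions
\begin{equation*}
E_s(x):=\exp(-isA(x)),\qquad s\in\I,
\end{equation*}
their inverses, and their $s$-derivatives are bounded in $W^1_\infty$, uniformly in $s$.

For $z\in\C$ and $v\in H^1$ consider $F(s,x):=[(H-z)E_sv](x)$, that is,
\begin{equation}\label{eq_F}
F(s,\cdot)=-i\sum_{j=1}^\theta\alpha_j\bigl(E_s\partial_jv+(\partial_jE_s)v\bigr)+(m\beta-z)E_sv.
\end{equation}
Fix representatives of $v$ and $\nabla v$. At each point $x$ where $A$ is differentiable, hence almost everywhere, \eqref{eq_F} defines a smooth function of $s\in\I$, and
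\begin{equation}\label{eq_F_bound}
|F(s,x)|+|\partial_sF(s,x)|\le C\bigl(|v(x)|+|\nabla v(x)|\bigr).
\end{equation}
Thus every measurable function $p:\R^\theta\to\I$ gives rise to a bounded operator
\begin{equation*}
L_p(z):H^1\to L^2,\qquad (L_p(z)v)(x):=F(p(x),x).
\end{equation*}
Note that $s=p(x)$ is inserted after the differentiation, so no derivative of $p$ occurs. For $p=0$ we have $L_0(z)=H-z$, and \eqref{eq_F_bound} yields
\begin{equation}\label{eq_L_lip}
|L_p(z)v-L_{\tilde p}(z)v|\le C\,|p-\tilde p|\,(|v|+|\nabla v|)\qquad\text{a.e.}
\end{equation}
Finally, we put
\begin{equation*}
Q_\eps:=Q(d_\Sigma/\eps)\ \text{ for }\eps>0,\qquad Q_0:=\mathbf 1_{\Omega_-},\qquad U_\eps:=\exp(-iQ_\eps A).
\end{equation*}
The functions $U_\eps$ and $U_\eps^{-1}$ are bounded uniformly in $\eps\in[0,\eps_2)$.

\begin{lemma}\label{lem_gauge}
For all $\eps\in[0,\eps_2)$ and $z\in\C$ one has
\begin{equation*}
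\dom H_\eps=U_\eps H^1\qquad\text{and}\qquad(H_\eps-z)U_\eps v=L_{Q_\eps}(z)v,\quad v\in H^1.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eps>0$. Then $U_\eps^{\pm1}\in W^1_\infty$, so that $U_\eps H^1=H^1$. The chain rule gives $\partial_jU_\eps=(\partial_jE_s)|_{s=Q_\eps}-i(\partial_jQ_\eps)AU_\eps$, and therefore
\begin{equation*}
(H-z)U_\eps v=L_{Q_\eps}(z)v-(\alpha\cdot\nabla Q_\eps)AU_\eps v.
\end{equation*}
Almost everywhere, $\nabla Q_\eps$ equals $\eps^{-1}q(t/\eps)\nu(x_\Sigma)$ at $\iota(x_\Sigma,t)\in\Omega_\eps$ and vanishes outside $\Omega_\eps$. Since $(\alpha\cdot\nu)^2=I_N$, we get $(\alpha\cdot\nabla Q_\eps)A=V_\eps$, and the claim follows.

Now let $\eps=0$. On $\Sigma$ we have $\frac12(\alpha\cdot\nu)\widetilde V=\tan(A/2)$. Multiplication by the invertible matrix $-i\cos(A/2)(\alpha\cdot\nu)$ thus transforms \eqref{eq_transmission} into
\begin{equation*}
e^{-iA/2}\tr^+u_+-e^{iA/2}\tr^-u_-=0.
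\end{equation*}
This says that the two traces of $U_0^{-1}u=u_+\oplus e^{iA}u_-$ agree. Hence $\dom H_0=U_0H^1$. The formula for $(H_0-z)U_0v$ holds because $Q_0$ is constant in $\Omega_+$ and in $\Omega_-$.
\end{proof}

For $v\in H^1$ put $g_\eps:=(H_\eps-z)U_\eps v-(H_0-z)U_0v$. Since $|Q_\eps-Q_0|\le\ell\chi_\eps$, Lemma~\ref{lem_gauge} and \eqref{eq_L_lip} imply the pointwise bounds
\begin{equation}\label{eq_difference}
|(U_\eps-U_0)v|\le C\chi_\eps|v|,\qquad|g_\eps|\le C\chi_\eps(|v|+|\nabla v|).
\end{equation}
By dominated convergence it follows that
\begin{equation}\label{eq_graph}
U_\eps v\to U_0v\quad\text{and}\quad H_\eps U_\eps v\to H_0U_0v\quad\text{in }L^2\text{ as }\eps\to0+.
\end{equation}

\subsection{Uniform invertibility of $L_p(z)$}
We use Wirtinger's inequality in the form
\begin{equation}\label{eq_wirtinger}
\int_\I|h(s)-h(s_0)|^2\,ds\le\Bigl(\frac{2\ell}\pi\Bigr)^2\int_\I|h'(s)|^2\,ds,\qquad h\in C^1(\I;\C^N),\ s_0\in\I.
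\end{equation}
To obtain it, split $\I$ at $s_0$ and recall that the lowest Dirichlet--Neumann eigenvalue of $-d^2/ds^2$ on an interval of length $\ell'\le\ell$ is $(\pi/(2\ell'))^2$.

\begin{proposition}\label{prop_key}
There are $\mu\ge1$ and $C>0$ such that, for $z=\pm i\mu$ and every measurable $p:\R^\theta\to\I$, the operator $L_p(z):H^1\to L^2$ is bijective and
\begin{equation}\label{eq_key}
\norm v_{H^1}\le C\norm{L_p(z)v},\qquad v\in H^1.
\end{equation}
\end{proposition}

\begin{proof}
Let $z=\pm i\mu$ and $w\in H^1$. By \eqref{eq_free}, $\norm{(H-z)w}$ is the $L^2$-norm of the vector $(\partial_1w,\dots,\partial_\theta w,(m^2+\mu^2)^{1/2}w)$. The product rule therefore gives
\begin{equation}\label{eq_product}
\norm{(H-z)Aw}\le\norm A_\infty\norm{(H-z)w}+K\norm w\le\Bigl(\norm V_\infty+\frac K\mu\Bigr)\norm{(H-z)w}
\end{equation}
with $K:=\sqrt\theta\operatorname{Lip}(A)$. By \eqref{eq_explicit} we can fix $\mu\ge1$ so large that
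\begin{equation*}
k:=\frac{2\ell}\pi\Bigl(\norm V_\infty+\frac K\mu\Bigr)<1.
\end{equation*}

Let $v\in H^1$ and let $F$ be as in \eqref{eq_F}. Since $\partial_sF(s,\cdot)=-i(H-z)AE_sv$, estimate \eqref{eq_product} with $w=E_sv$ reads $\frac{2\ell}\pi\norm{\partial_sF(s,\cdot)}\le k\norm{F(s,\cdot)}$. Now apply \eqref{eq_wirtinger} to $h=F(\cdot,x)$ with $s_0=p(x)$, and integrate over $x$. With the triangle inequality we find
\begin{equation*}
\begin{split}
\norm F_{L^2(\I\times\R^\theta)}&\le\sqrt\ell\,\norm{L_p(z)v}+\frac{2\ell}\pi\norm{\partial_sF}_{L^2(\I\times\R^\theta)}\\
&\le\sqrt\ell\,\norm{L_p(z)v}+k\norm F_{L^2(\I\times\R^\theta)}.
\end{split}
\end{equation*}
The last term is finite by \eqref{eq_F_bound} and can be absorbed on the left. On the other hand, \eqref{eq_free} shows that $\norm v_{H^1}\le C\norm{E_sv}_{H^1}\le C\norm{F(s,\cdot)}$ for all $s\in\I$. This proves \eqref{eq_key}, with $C$ independent of $p$.

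Bijectivity follows by the method of continuity. For $\lambda\in[0,1]$ the function $\lambda p$ takes values in $\I$. If $L_{\lambda p}(z)$ is bijective, then \eqref{eq_key}, \eqref{eq_L_lip}, and a Neumann series show that $L_{\lambda'p}(z)$ is bijective for all $\lambda'\in[0,1]$ with $|\lambda'-\lambda|\le\delta$, where $\delta>0$ does not depend on $\lambda$. Starting from the bijection $L_0(z)=H-z$, we reach $L_p(z)$ in finitely many steps.
\end{proof}

\section{Proof of the main results}\label{sec_main}

We first establish Theorem~\ref{thm_explicit}. Then we check that \eqref{eq_small} implies its hypotheses.

\begin{proof}[Proof of Theorem~\ref{thm_explicit}]
The claim on the cosine is \eqref{eq_cos}.

\textit{Step 1. Self-adjointness.} The domain $U_0H^1$ of $H_0$ is dense in $L^2$. Letting $\eps\to0+$ in $(H_\eps U_\eps v,U_\eps w)=(U_\eps v,H_\eps U_\eps w)$, $v,w\in H^1$, we see from \eqref{eq_graph} that $H_0$ is symmetric. By Lemma~\ref{lem_gauge} and Proposition~\ref{prop_key} both operators $H_0\pm i\mu$ are surjective. Hence $H_0$ is self-adjoint.

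\textit{Step 2. Uniform bounds.} Let $z$ satisfy \eqref{eq_dist} and let $\zeta\in\{z,\overline z\}$. Then
\begin{equation*}
\norm{U_\eps v}\le C\norm{(H_\eps-\zeta)U_\eps v},\qquad v\in H^1,
\end{equation*}
for $\eps\in(0,\eps_2)$, and by \eqref{eq_graph} also for $\eps=0$. As $H_0$ is self-adjoint, this gives $z\in\rho(H_0)$. Together with \eqref{eq_key} it also gives
\begin{equation}\label{eq_regularity}
\norm v_{H^1}\le C\norm{(H_\eps-i\mu)U_\eps v}\le C\norm{(H_\eps-\zeta)U_\eps v},\qquad\eps\in[0,\eps_2).
\end{equation}
By \eqref{eq_layer} we conclude that $\norm{\chi_\eps U_\eps v}\le C\eps^{1/2}\norm{(H_\eps-\overline z)U_\eps v}$ for $\eps>0$. Hence
\begin{equation}\label{eq_dual}
\norm{(H_\eps-z)^{-1}\chi_\eps}=\norm{\chi_\eps(H_\eps-\overline z)^{-1}}\le C\eps^{1/2}.
\end{equation}

\textit{Step 3. Convergence.} Let $f\in L^2$ and write $(H_0-z)^{-1}f=U_0v$. Then $\norm v_{H^1}\le C\norm f$ by \eqref{eq_regularity}. With $g_\eps$ as in \eqref{eq_difference} we have $(H_\eps-z)U_\eps v=f+g_\eps$ and $g_\eps=\chi_\eps g_\eps$, so that
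\begin{equation}\label{eq_resolvent}
(H_\eps-z)^{-1}f-(H_0-z)^{-1}f=(U_\eps-U_0)v-(H_\eps-z)^{-1}\chi_\eps g_\eps.
\end{equation}
Both terms on the right have norm at most $C\eps^{1/2}\norm v_{H^1}$, the first by \eqref{eq_difference} and \eqref{eq_layer}, and the second by \eqref{eq_difference} and \eqref{eq_dual}. This proves \eqref{eq_rate}.
\end{proof}

Item (i) of the next lemma implies $X_z\le\frac\pi4$ for every admissible $\Sigma$. For compact smooth $\Sigma$ and $m>0$ this bound was obtained in \cite[Section~3.4]{BHS23}, using a similar trigonometric profile together with spectral properties of a boundary integral operator.

\begin{lemma}\label{lem_small}
For $z\in\rho(H)$ the following holds:
\begin{itemize}
\item[\textup{(i)}] $b_z\ge\frac4\pi$.
\item[\textup{(ii)}] Condition \eqref{eq_small} implies \eqref{eq_dist}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bounded operator $\tr R_z:L^2\to L^2(\Sigma;\C^N)$ is not zero, as $R_z$ maps onto $H^1$. By density there is a function $f$ in $C_c^\infty(\Omega_+;\C^N)$ or in $C_c^\infty(\Omega_-;\C^N)$ such that $v:=R_zf$ has nonzero trace. In the first case let
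\begin{equation*}
h(t):=\sin\bigl(\tfrac\pi4(t+1)\bigr)\ \text{ for }|t|\le1,\qquad h(t):=0\ \text{ for }t<-1,\qquad h(t):=1\ \text{ for }t>1,
\end{equation*}
and in the second case use $h(-t)$ instead. For small $\eps$ the function $h(d_\Sigma/\eps)$ vanishes on $\supp f$. Hence
\begin{equation*}
g:=(H-z)\bigl(h(d_\Sigma/\eps)v\bigr)=-i\eps^{-1}h'(d_\Sigma/\eps)(\alpha\cdot\nabla d_\Sigma)v
\end{equation*}
vanishes outside $\Omega_\eps$. For this $g$, inequality \eqref{eq_bz} becomes
\begin{equation*}
\int_{-1}^1h(t)^2n(\eps t)\,dt\le b_z^2\int_{-1}^1h'(t)^2n(\eps t)\,dt,\qquad n(t):=\norm{v(\iota(\cdot,t))}^2_{L^2(\Sigma;\C^N)}.
\end{equation*}
By Lemma~\ref{lem_layer}, $n$ is continuous and $n(0)>0$. Since $\int_{-1}^1h^2\,dt=1$ and $\int_{-1}^1(h')^2\,dt=(\frac\pi4)^2$, the claim follows as $\eps\to0+$.

(ii) Put $\kappa:=b_z\norm V_\infty\norm q_\infty<1$. Let $\eps\in(0,\eps_2)$, $u\in H^1$, and $f:=(H_\eps-z)u$. Then $u=R_zf-R_zV_\eps u$. By \eqref{eq_free_layer} and \eqref{eq_bz},
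\begin{equation*}
\norm u_\eps\le C\eps^{1/2}\norm f+\kappa\norm u_\eps,
\end{equation*}
so that $\norm u_\eps\le C\eps^{1/2}\norm f$ and $\norm{V_\eps u}\le C\eps^{-1/2}\norm f$. Using \eqref{eq_free_layer} once more, we get
\begin{equation*}
\norm u\le\norm{R_zf}+\norm{R_z\chi_\eps}\,\norm{V_\eps u}\le C\norm{(H_\eps-z)u}.
\end{equation*}
Since $H_\eps$ is self-adjoint, this means $\dist(z,\sigma(H_\eps))\ge1/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{eq_ell}, \eqref{eq_small}, and Lemma~\ref{lem_small}~(i),
\begin{equation*}
\ell\,\norm V_\infty\le2\norm q_\infty\norm V_\infty<\frac2{b_z}\le\frac\pi2.
\end{equation*}
By Lemma~\ref{lem_small}~(ii) the point $z$ satisfies \eqref{eq_dist}, and in particular $z\in\rho(H_\eps)$ for all $\eps\in(0,\eps_2)$. The remaining assertions are those of Theorem~\ref{thm_explicit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_inverse}]
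The series defining $V$ converges in $W^1_\infty$, and its terms are real multiples of the Hermitian matrices $(\alpha\cdot\nu)((\alpha\cdot\nu)\widetilde V)^{2n+1}$. Estimating term by term gives $\norm V_\infty\le2\operatorname{artanh}(\frac12\norm{\widetilde V}_\infty)<\frac\pi2$. Moreover, \eqref{eq_Vtilde} holds because $\tan(\arctan w)=w$ for $|w|<1$. As $\ell=1$, Theorem~\ref{thm_explicit} applies.
\end{proof}

We close with two comments on the scope of the results.

\begin{remark}\label{rem_sharp}
(i) If $V\ne0$, the rate in \eqref{eq_rate} is exact. Choose $v\in C_c^\infty(\R^\theta;\C^N)$ such that $Av$ does not vanish identically on $\Sigma$, and let $f:=(H_0-z)U_0v$. Then $\norm{g_\eps}\le C\eps^{1/2}$ by \eqref{eq_difference}, so the last term in \eqref{eq_resolvent} is $\mathcal O(\eps)$. For the other term we have
\begin{equation*}
\lim_{\eps\to0+}\frac1\eps\norm{(U_\eps-U_0)v}^2=\int_{-1}^1\int_\Sigma\bigl|\bigl(e^{-iQ(t)A}-e^{-i\mathbf 1_{(0,1)}(t)A}\bigr)v\bigr|^2\,d\sigma\,dt.
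\end{equation*}
If this limit were zero, then letting $t\to0\pm$ would give $e^{-iA}v=v$ on $\Sigma$. Since $|A|<2\pi$, this would force $Av=0$ on $\Sigma$, contrary to the choice of $v$.

(ii) Theorem~\ref{thm_explicit} fails if equality is allowed in \eqref{eq_explicit}. For $q\ge0$ and $V=\frac\pi2I_N$ one obtains the critical strength $\widetilde V=2I_N$. In this case $H_{\widetilde V}$, with the $H^1$-domain used here, is not self-adjoint when $\Sigma$ is compact and smooth; see \cite{BHOP20,OV18} and the closing remark of \cite[Section~4]{BHS23}.
\end{remark}

\begin{remark}
It is shown in \cite{BHS23} that $X_z>0$. We have not used this fact, and it is not needed to see that the conclusions of Theorem~\ref{thm_main} hold for all small potentials. For $z\notin\R$ this is part of Theorem~\ref{thm_explicit}. For real $z\in\rho(H)$ put $\gamma:=\norm V_{W^1_\infty}\norm q_\infty$. If $\gamma\le1$, then \eqref{eq_F} and $|s|\le2\norm q_\infty$ give $\norm{L_p(z)-(H-z)}_{H^1\to L^2}\le C'\gamma$, with $C'$ independent of $p$, $V$, and $q$. For small $\gamma$, condition \eqref{eq_explicit} holds, and a Neumann series together with Lemma~\ref{lem_gauge} yields \eqref{eq_dist}.
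\end{remark}

\appendix
\section{Normal coordinates near $\Sigma$}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem_tube}]
By Hypothesis~\ref{hyp} the field $\nu$ is $C^1$, and there is $M>0$ such that
\begin{equation*}
|D\nu(x_\Sigma)|\le M,\qquad|\langle\nu(x_\Sigma),x_\Sigma-y_\Sigma\rangle|\le M|x_\Sigma-y_\Sigma|^2,\qquad x_\Sigma,y_\Sigma\in\Sigma.
\end{equation*}
The second bound is Taylor's formula on one graph if $|x_\Sigma-y_\Sigma|<\eps_0$, and otherwise it holds as soon as $M\ge1/\eps_0$. For $2M|t|<1$ and $y_\Sigma\ne x_\Sigma$ it implies
\begin{equation*}
|\iota(x_\Sigma,t)-y_\Sigma|^2\ge t^2+(1-2M|t|)|x_\Sigma-y_\Sigma|^2>t^2.
\end{equation*}
Thus $x_\Sigma$ is the unique point of $\Sigma$ nearest to $\iota(x_\Sigma,t)$, and $\iota$ is injective for such $t$. The differential of $\iota$ acts as $I+tD\nu(x_\Sigma)$ on the tangent space and sends $\partial_t$ to $\nu(x_\Sigma)$. Its determinant is $1+\mathcal O(t)$ uniformly on $\Sigma$. Hence \eqref{eq_tube} holds for small $\eps_1$.

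Now assume \eqref{eq_tube}. By the inverse function theorem and Cramer's rule, $\iota$ is a $C^1$-diffeomorphism onto $\Omega_{\eps_1}$ whose inverse has a bounded derivative. Let $|d_\Sigma(x)|<\eps_1$ and let $y_\Sigma$ be a point of the closed set $\Sigma$ nearest to $x$. The segment from $y_\Sigma$ to $x$ is normal to $\Sigma$ and meets $\Sigma$ only in $y_\Sigma$, so $x=\iota(y_\Sigma,d_\Sigma(x))$. This applies in particular to $x=\iota(x_\Sigma,t)$ with $|t|<\eps_1$, and injectivity gives $d_\Sigma(x)=t$. It follows that $\Omega_\eps=\{|d_\Sigma|<\eps\}$. Differentiating $d_\Sigma(\iota(x_\Sigma,t))=t$ finally shows $\nabla d_\Sigma(x)=\nu(x_\Sigma)$.
\end{proof}

\end{document}
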